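# Magnetic-Prandtl-number dependence of multiscaling in magnetohydrodynamic flows at infinite Reynolds numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of magnetohydrodynamic (MHD) turbulence suggest that the magnetic field is more intermittent than the velocity at large magnetic Prandtl number $\mathrm{Pr_M}$, and less intermittent at small $\mathrm{Pr_M}$. We prove that such a crossover can survive at infinite Reynolds numbers. We construct smooth solutions of the forced, incompressible, three-dimensional MHD equations whose forces do not depend on the resistivity and converge in a Hölder norm as the viscosity vanishes. At every fixed $\mathrm{Pr_M}$ the solutions have a strong, dissipative limit. Its structure-function exponents are $\zeta_p^u=Z(p)$ and $\zeta_p^b=Z(p\,\mathrm{Pr_M})$ for all $p\ge1$, where $Z$ is any sufficiently small, positive, concave function. The exponents are the same for a transient flow and for a statistically steady one. A variant reverses the crossover. The flows are specially designed, so the theorem establishes what the equations permit and does not describe generic turbulence.

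## 1. Introduction

Conducting fluids in laboratories, stars and galaxies often have very large kinetic and magnetic Reynolds numbers. The ratio of these numbers is the magnetic Prandtl number $\mathrm{Pr_M}=\nu/\eta$, where $\nu$ is the viscosity and $\eta$ the magnetic diffusivity. It varies over many decades from one system to another, and it is natural to ask whether the inertial range remembers it.

Sahoo, Perlekar and Pandit [1] studied this question by direct numerical simulation (DNS) for $0.01\le\mathrm{Pr_M}\le10$. They found the magnetic field to be the more intermittent field at large $\mathrm{Pr_M}$, and the velocity at small $\mathrm{Pr_M}$. In their steady runs, for example, $\zeta_6^b/\zeta_3^b$ falls from $1.72\pm0.12$ to $1.25\pm0.24$ across this range. They also found that decaying and steady runs give the same exponent ratios within error bars, a property called strong universality. They left it to larger simulations to decide whether the crossover is an artifact. Similar trends appear with power-law forcing [2]. On the other hand, work on the locality and decoupling of MHD cascades [3, 4] suggests that a long inertial range should forget the microscopic coefficients.

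Rigorous work has treated neighbouring questions. Bruè and De Lellis [5] obtained anomalous dissipation for the Navier–Stokes equations, with viscosity-dependent forces that converge in Hölder norms. Mixing followed by unmixing is known to give different limits along different subsequences of diffusivities [6–8]. Anomalous scaling has been proved for passive scalars in particular flows [9, 10]. In the compressible Kraichnan model, the limit can depend on how the viscous and diffusive cutoffs are removed [11, 12]. We know of no earlier incompressible example in which the limit exists at each fixed Prandtl number and has multiscaling exponents that vary with that number.

Here we give such an example for the MHD equations. Our principal results are as follows.

- One family of forces gives a strong limit for every $\mathrm{Pr_M}\in(0,\infty)$, with nonzero viscous and Ohmic dissipation.
- All exponents of order $p\ge1$ are computed exactly, for an open dense set of smooth data.
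- The exponents show a crossover of the kind reported in [1], and they obey a form of strong universality.

Section 2 contains the equations, the stirring flow (2.1) and the statistical measures (2.2). Section 3 states the theorem (3.1) and then treats the temporal evolution (3.2), steady states and dissipation rates (3.3), structure functions (3.4), and the dependence on $\mathrm{Pr_M}$ (3.5). Section 4 discusses the results and their limitations.

## 2. MHD equations

On the unit periodic cube we consider

$$\begin{aligned}\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u&=\nu\nabla^2\mathbf u-\nabla\bar p+\mathbf b\cdot\nabla\mathbf b+\mathbf f_u,\\ \partial_t\mathbf b+\mathbf u\cdot\nabla\mathbf b&=\eta\nabla^2\mathbf b+\mathbf b\cdot\nabla\mathbf u+\mathbf f_b,\end{aligned}\tag{1}$$

with $\nabla\cdot\mathbf u=\nabla\cdot\mathbf b=0$. As in [5], our fields depend only on $z=(x,y)\in\mathbb T^2$. Given a smooth, divergence-free, planar field $v^\nu$, put $f^\nu=\partial_tv^\nu+v^\nu\cdot\nabla v^\nu-\nu\nabla^2v^\nu$ and

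$$\mathbf u=(v^\nu,\theta),\quad \mathbf b=(0,0,\beta),\quad \mathbf f_u=(f^\nu,F_u),\quad \mathbf f_b=(0,0,F_b).\tag{2}$$

Then (1) holds, with $\bar p=0$, provided $\theta$ and $\beta$ solve

$$\partial_tg+v^\nu\cdot\nabla g=\kappa\nabla^2g+F,\qquad\kappa=\nu/P.\tag{3}$$

Here $(P,F)=(1,F_u)$ for $\theta$, and $(P,F)=(\mathrm{Pr_M},F_b)$ for $\beta$. Smooth solutions of (1) are unique, so (2) is the solution for its data and forces.

We use three standard facts about (3) with $F=0$.

- Its propagators are contractions on every $L^p$.
- If $v^\nu(1-t)=-v^\nu(t)$, the propagator over $[1-t'',1-t']$ is the adjoint of the one over $[t',t'']$.
- If $\tilde g$ is the smooth solution with $\kappa=0$ and the same initial value, the energy estimate gives

$$\|g-\tilde g\|_2^2\le\frac\kappa2\int\|\nabla\tilde g\|_2^2\,dt.\tag{4}$$

### 2.1 The stirring flow

The flow carries an $\mathcal O(1)$ contrast of the scalar down to a small scale, damps it there with a short pulse, and brings back what is left.

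Fix $\alpha\in[\frac12,1)$ and $\Omega\ge0$. A small number $\sigma\in(0,1]$ is chosen below. The letter $N$ denotes an absolute constant. The constants $c$ and $C$ may depend on fixed parameters, but not on $\nu$ or on the level $m$.

The building block is a smooth half-turn of a square. Related rotations are used in [7, 13, 14].

**Lemma 1.** *For $0<\varepsilon\le1/8$ there is a smooth, divergence-free field $w$, compactly supported in $(-1,1)^2$, with $\|\nabla^kw\|_\infty\le C_k\varepsilon^{-2k}$, whose flow satisfies $|\nabla X_t|\le C/\varepsilon$ for $0\le t\le1$. If $2\varepsilon\le\max(|x|,|y|)\le1-2\varepsilon$, then $X_1(z)=-z$ and $|\nabla X_t(z)|\le C$.*

*Proof.* Let $J=\lceil1/\varepsilon\rceil$ and $\varrho=(x^{2J}+y^{2J})^{1/(2J)}$. Then $1\le\varrho/\max(|x|,|y|)\le1+\varepsilon$. Differentiating $\nabla\varrho=((x/\varrho)^{2J-1},(y/\varrho)^{2J-1})$ gives $|\nabla^k\varrho|\le C_k(J/\varrho)^{k-1}$.

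Let $\mathcal A\le4$ be the area of $\{\varrho\le1\}$, and put $w_0=\mathcal A\varrho\nabla^\perp\varrho$, where $\nabla^\perp=(-\partial_y,\partial_x)$. The orbit on which the stream function $\mathcal A\varrho^2/2$ equals $E$ encloses the area $2E$. Hence every orbit has period 2, and by central symmetry the flow $X^0_t$ of $w_0$ satisfies $X_1^0(z)=-z$.

By homogeneity, $\nabla X_t^0$ maps the vectors $z$ and $w_0(z)$ to $X_t^0(z)$ and $w_0(X^0_t(z))$. These vectors have lengths comparable to $\varrho$, and each pair spans the area $\mathcal A\varrho^2$. So $|\nabla X_t^0|\le C$.

Now take $w=\chi(\varrho)w_0$, where $\chi$ is a cutoff on the scale $\varepsilon$ that equals 1 on $[2\varepsilon,1-\varepsilon]$ and is supported in $[\varepsilon,1-\varepsilon/2]$. Its flow is $X_t(z)=X^0_{t\chi(\varrho(z))}(z)$, and all the claims follow. ∎

**Levels.** Put $j_1=1$, $j_{m+1}=\lceil(1+\sigma)j_m\rceil$ and $\ell_m=2^{-j_m}$. Then $\frac12\ell_m^{1+\sigma}\le\ell_{m+1}\le\ell_m/2$. An *$m$-square* is a dyadic square of side $\ell_m$.

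Let $\mathsf d_m$ be the $j_m$-th binary digit of $x$ for odd $m$, and of $y$ for even $m$. Let $\iota_m$ be the map that flips this digit. Thus $\iota:=\iota_1$ is the shift $x\mapsto x+\frac12$. An $m$-square and its image under $\iota_m$ form an *$m$-domino*.

Define $R_m$ in two steps: flip $\mathsf d_{m+1}$ wherever $\mathsf d_m=1$, and then flip $\mathsf d_m$ wherever $\mathsf d_{m+1}=1$. This sends $(\mathsf d_m,\mathsf d_{m+1})$ to $(\mathsf d_{m+1},\mathsf d_m+\mathsf d_{m+1})$ modulo 2. Hence $R_m$ permutes the $(m+1)$-squares by translations, and

$$R_m\,\iota_m=\iota_{m+1}R_m.\tag{5}$$

Each step exchanges the two halves of every rectangle in a disjoint family. For odd $m$ these rectangles measure $\ell_{m+1}\times2\ell_{m+1}$ in the first step and $2\ell_m\times\ell_{m+1}$ in the second. An exchange is a half-turn of the rectangle followed by a half-turn of each half. So $R_m$ consists of four stages of simultaneous half-turns.

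Let $B_m$ be the set of points at distance less than $\delta_m=\varepsilon_*\ell_{m+1}^{1+\sigma}$ from the square grid of mesh $\ell_{m+1}/2$. We fix $\varepsilon_*>0$ so that $4\varepsilon_*\sum_m\ell_{m+1}^\sigma\le1/16$. This grid contains the sides and the axes of all the rectangles of level $m$. We perform each half-turn with an affine copy of Lemma 1, taking $\varepsilon=\delta_m/(2\ell_m)\ge c\ell_m^{3\sigma}$.

The four stages are switched on and off smoothly, one after another, during $[t_m,t_{m+1}]$. Here $t_1=\frac14$ and $t_{m+1}-t_m=c\ell_m^\sigma$, with $c$ chosen so that $t_m\uparrow\frac12$. We set $v=0$ on $[0,\frac14]$, impose $v(1-t)=-v(t)$, and extend $v$ with period 1. Let $\Phi_t$, for $t<\frac12$, be its flow.

The rectangles have aspect ratios at most $4\ell_m^{-\sigma}$, so Lemma 1 gives the following.

1. Outside $B_m$, level $m$ acts as $R_m$. There each stage preserves the complement of $B_m$, has a derivative bounded by $C\ell_m^{-\sigma}$ while it runs, and ends as a local isometry.
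2. During level $m$,
$$\|\partial_t^i\nabla^kv\|_\infty\le C\ell_m^{1-k-N\sigma},\qquad i\le1,\ k\le3.\tag{6}$$
3. For $t\le t_{m+1}$,
$$\mathrm{Lip}(\Phi_t^{\pm1})\le C\ell_m^{-33}.\tag{7}$$

To see (7), note that level $i$ has Lipschitz constant at most $C\ell_i^{-16\sigma}$. Moreover $\sum_{i\le m}j_i\le2j_m/\sigma$, and $C^m\le C'/\ell_m$ because $j_m$ grows exponentially.

The set $\mathcal C=\mathbb T^2\setminus\bigcup_mB_m$ is invariant under $\iota$. It is a product $\mathcal C_0\times\mathcal C_0$ with $|\mathcal C_0|\ge15/16$. The maps $R_1,\dots,R_{m-1}$ displace points by multiples of $\ell_m$, and such displacements preserve $B_m$. Therefore

$$\Phi_{t_n}=\tilde\Phi_n:=R_{n-1}\cdots R_1\quad\text{on }\mathcal C.\tag{8}$$

**Pulses.** For small $\nu$, let $n$ be the largest odd integer with $\nu\le\ell_n^{2+10\sigma}$. We take $v^\nu=v$ on $[0,t_n]$, use the pulses below on $[t_n,\frac12]$, and extend $v^\nu$ by the same symmetries as $v$.

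Let $a:\mathbb T^2\to[0,\infty]$ be measurable, $\iota$-invariant and zero off $\mathcal C$. We choose it in Subsection 3.4. Let $E_n$ denote averaging over $n$-squares, and put

$$a_n=\min\{Q,\,-\ln E_ne^{-a}\},$$

where the integer $Q=Q(n)$ tends to infinity slowly. Then $a_n\to a$ almost everywhere. By (5), each $n$-domino $\Delta$ is the image under $\tilde\Phi_n$ of an $n$-square together with its $\iota$-image. On these two squares $a_n$ has a constant value, which we call $a_\Delta$.

Measure lengths in units of $\ell_n$ and time in units of $\bar\tau=\frac12-t_n$, so that $\Delta=(-1,1)\times(0,1)$ and $0\le t\le1$. The viscosity becomes $\mu=\nu\bar\tau/\ell_n^2$. The choice of $n$ gives $c\ell_n^{47\sigma}\le\mu\le\ell_n^{10\sigma}$.

Choose $q,\varphi\in C_c^\infty(-1,1)$ and $\chi_1,\chi_2\in C_c^\infty(0,1)$, depending only on $Q$. We require that $\varphi'>0$ on $\operatorname{supp}q$, that $\chi_2=1$ on $\operatorname{supp}\chi_1$, that $|\chi_1|\le1$, and that

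$$\|(q^2)'+\operatorname{sgn}\|_2+\|\varphi-\operatorname{sgn}\|_2+\|\chi_1-1\|_2\le1/Q.\tag{9}$$

For $q$ one can take $\sqrt{1-|x|}$, smoothed at $0$ and cut off near $\pm1$. Fix $\lambda\in C_c^\infty(0,1)$ with $\int\lambda^2=1$. The pulse in $\Delta$ is the travelling shear wave $w=\nabla^\perp\psi$, with

$$\psi=\sqrt{2\mu}\,\lambda(t)A\cos\vartheta,\qquad A=\sqrt{\frac{(1+\Omega^2)a_\Delta}{2\varphi'(x)}}\;q(x)\chi_2(y),\tag{10}$$

where

$$\vartheta=Ky-\Omega\Lambda t,\qquad\Lambda=\ell_n^{-\sigma},\qquad K=\sqrt{\Lambda/\mu}.$$

We write $C_Q$ for constants that depend only on $Q$ and $\Omega$. Finitely many of them occur. We let $Q$ grow so slowly that they are all at most $\ell_n^{-\sigma/4}$. The pulses then obey (6) with $m=n$, after an increase of $N$.

Now fix $\sigma=(1-\alpha)/(4N)$. Put $f=\partial_tv+v\cdot\nabla v$, with $v=f=0$ at half-integer times. By (6) and interpolation, the inertial terms at level $m$ have $C^\alpha$ norm at most $C\ell_m^{1-\alpha-2N\sigma}$. The viscous term has norm at most $C\nu\ell_n^{-1-\alpha-N\sigma}$. Hence

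$$\sup_t\|f^\nu-f\|_{C^\alpha}\le C\ell_n^{(1-\alpha)/2}\to0,\qquad\sup_t\|v\|_{C^\alpha}\le C,\qquad\nu\|\nabla v^\nu\|_\infty^2\to0.\tag{11}$$

The forces $f^\nu$ are smooth. They depend neither on $\eta$ nor on the data for $\theta$ and $\beta$.

### 2.2 Statistical measures

We use the longitudinal structure functions

$$S_p^u(l)=\big\langle\,|[\mathbf u(\mathbf x+l\hat{\mathbf l})-\mathbf u(\mathbf x)]\cdot\hat{\mathbf l}|^p\big\rangle$$

and their analogues $S_p^b$. The average is over $\mathbf x$ and over $\hat{\mathbf l}\in S^2$. These are the structure functions of the homogeneous, isotropic ensemble obtained by translating and rotating the solution and its force at random. The exponents and the hyperflatness are

$$\zeta_p=\lim_{l\to0}\lim_{\nu\to0}\frac{\ln S_p(l)}{\ln l},\qquad F_6=S_6/S_2^3,$$

with $\mathrm{Pr_M}$ held fixed. The dissipation rates are $\epsilon_u=\nu\|\nabla\mathbf u\|_2^2$ and $\epsilon_b=\eta\|\nabla\mathbf b\|_2^2$.

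For a scalar $g$ and $p\ge1$, put $W_p(g,l)=\sup_{|z'|\le l}\|g(\cdot+z')-g\|_p$. The field $(0,0,g)$ satisfies

$$cW_p(g,l)^p\le S_p(l)\le W_p(g,l)^p.\tag{12}$$

For the lower bound, note that $S_p(l)$ dominates a multiple of the mean of $\|g(\cdot+z'')-g\|_p^p$ over $|z''|\le l/2$. Write a shift with $|z'|\le l/4$ as $z''+(z'-z'')$, and average over $|z''|\le l/4$. Then use $W_p(g,l)\le4W_p(g,l/4)$.

If $\Phi$ is an area-preserving diffeomorphism with Lipschitz constant $L$, then

$$W_p(g\circ\Phi,l)\le CW_p(g,Ll).\tag{13}$$

Indeed, the mollification $\bar g$ of $g$ on the scale $Ll$ satisfies $\|g-\bar g\|_p+Ll\|\nabla\bar g\|_p\le CW_p(g,Ll)$.

Finally, put $g^\pm=\frac12(g\pm g\circ\iota)$. We call a smooth function $g$ *generic* if

$$\min_y\int_{\mathcal C_0}|g^-(x,y)|\,dx>0.$$

An example is $\cos2\pi x$. This condition is open. It is also dense: adding a small combination of $\cos2\pi x$ and $\sin2\pi x$ moves the smooth curve $y\mapsto\int_{\mathcal C_0}g^-e^{2\pi ix}dx$ off the origin.

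## 3. Results

### 3.1 Overview

Put

$$c_\alpha=\frac{\sigma}{34},\qquad r(P)=\frac{(1+\Omega^2)P}{1+\Omega^2P^2}.$$

Thus $c_\alpha$ is an absolute multiple of $1-\alpha$. We have $r(1)=1$, and $r(P)=P$ when $\Omega=0$. We consider two settings.

**(a) Transient flow.** Take $F_u=F_b=0$ and generic initial values $\theta_0,\beta_0$. The stirring is switched off after $t=1$.

**(b) Statistically steady flow.** Take $F_u=\omega(t)s_u$ and $F_b=\omega(t)s_b$, where $s_u,s_b$ are generic and have zero mean. The function $\omega$ is smooth and even, vanishes on $[\frac14,\frac34]$, and satisfies $\omega(t+1)=-\omega(t)$ and $\int_0^{1/4}\omega=1$.

**Theorem.** *Let $Z:(0,\infty)\to(0,c_\alpha]$ be concave. The function $a$ can be chosen so that the following statements hold for every $\mathrm{Pr_M}\in(0,\infty)$, as $\nu\to0$ with $\eta=\nu/\mathrm{Pr_M}$.*

1. *In case (b) there is a solution of period 2 that attracts all solutions (2) with zero means. We take this as the steady state.*
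2. *In both cases $\mathbf u$ and $\mathbf b$ converge in every $L^p$, $p<\infty$, at each time $t\notin\frac12+\mathbb Z$. The integrals $\int_0^1\epsilon_u\,dt$ and $\int_0^1\epsilon_b\,dt$ have positive limits.*
3. *For every $p\ge1$,*
$$\boxed{\zeta_p^u=Z(p),\qquad\zeta_p^b=Z\big(p\,r(\mathrm{Pr_M})\big).}\tag{14}$$
*In case (a) this holds at every $t>\frac12$. In case (b) it holds at every $t\notin\frac12+\mathbb Z$, and also for the time-averaged structure functions.*

The proof occupies the next three subsections. In them $P$ is fixed, $r=r(P)$, and

$$\Gamma=e^{-ra},\qquad Tg=g^++\Gamma g^-.$$

### 3.2 Temporal evolution

In this subsection $F=0$. We first show that diffusion is negligible before the pulses.

**Lemma 2.** *Let $g$ be bounded and $0\le t'<\frac12$. Let $U$ be the propagator from $t'$ to $t_n$, and put $G_n=g\circ\Phi_{t'}\circ\Phi_{t_n}^{-1}$. Then $Ug-G_n$, $\,G_n-E_nG_n$ and $U^*G_n-g$ tend to zero in $L^2$.*

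*Proof.* By density we may take $g$ smooth. Fix $m_0$ with $t_{m_0}>t'$. Up to the time $t_{m_0}$ the flow is smooth and independent of $\nu$. By (4), the solution at that time tends to $g_{m_0}:=G_{m_0}$.

For $m\ge m_0$, let $\chi^{(m)}$ be a cutoff that vanishes near $B_m$, equals 1 at distance $2\delta_m$ or more from the grid, and has gradient at most $C/\delta_m$. Define

$$g_{m+1}=(\chi^{(m)}g_m)\circ R_m^{-1}.$$

This is the inviscid evolution of $\chi^{(m)}g_m$ through level $m$. Since $R_m$ is locally a translation on the support of the cutoff,

$$\|\nabla g_{m+1}\|_\infty\le\|\nabla g_m\|_\infty+C\|g\|_\infty/\delta_m.$$

Hence $\|\nabla g_{m+1}\|_\infty\le C_0/\delta_m$, where $C_0$ may depend on $g$ and $m_0$. While level $m$ runs, the gradient is at most $C_0\ell_m^{-\sigma}/\delta_m\le C_0\ell_m^{-1-4\sigma}$. By (4), the diffusive errors of the levels $m_0\le m<n$ add up to at most

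$$C_0\sqrt\nu\,\ell_n^{-1-4\sigma}\le C_0\ell_n^\sigma\to0.$$

The cutoffs cause a total $L^2$ error of at most $e_0=C\|g\|_\infty\sum_{m\ge m_0}\ell_m^{\sigma/2}$. Consequently each of the functions

$$Ug,\qquad G_n,\qquad g_{m_0}\circ(R_{n-1}\cdots R_{m_0})^{-1}$$

lies within $e_0+o(1)$ of $g_n$. The last one oscillates by at most $C_0\ell_n$ on each $n$-square. Letting $m_0\to\infty$ proves the first two claims. The third follows from

$$\|U^*G_n-g\|_2^2\le2\|g\|_2^2-2\langle G_n,Ug\rangle\to0.\qquad∎$$

The Prandtl number enters through the pulses. An oscillating shear produces an eddy diffusivity that depends on the molecular one, as found by Taylor [15] and Zel'dovich [16]. We need a localised version of this effect, with an error bound.

Let $T_n$ be the operator that, on each $n$-domino $\Delta$, keeps the $\iota_n$-even part of a function and multiplies its odd part by $e^{-ra_\Delta}$.

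**Lemma 3.** *Let $V$ be the propagator over $[t_n,1-t_n]$. Then $\|VG-T_nG\|_2\to0$, uniformly over functions $G$ that are constant on $n$-squares and satisfy $|G|\le1$.*

*Proof.* We show that each half of the time interval applies the factor $e^{-ra_\Delta/2}$. The second half differs from the first only by the sign of $\Omega$, a constant phase, and the change $\lambda(t)\to-\lambda(1-t)$. None of these affects the argument, so we treat the first half. We use the rescaled variables, in which the diffusivity is $\mu/P$, and we assume $1/Q\le P\le Q$.

On $\Delta$, write $G=G_++G_-\operatorname{sgn}x$. Take $\chi_0\in C_c^\infty(\Delta)$, equal to 1 near the support of $q\chi_2$, with $\|\chi_0-1\|_2\le1/Q$. Put $k_1=P/(1+\Omega^2P^2)$ and

$$H=G_+\chi_0+G_-\,d(t)\,\varphi(x)\chi_1(y),\qquad d(t)=\exp\Big(-\tfrac12ra_\Delta\int_0^t\lambda^2\Big).$$

Since $k_1A^2=\frac12ra_\Delta q^2\chi_2^2/\varphi'$, we have

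$$\mathcal R_0:=\partial_tH-k_1\lambda^2\partial_x(A^2\partial_xH)=d'(t)\,G_-\chi_1\,[\varphi+(q^2)'].$$

By (9) and $\int_0^1|d'|\le1$, it follows that $\int_0^1\|\mathcal R_0\|_2\,dt\le1/Q$.

Now put $M=\lambda A\,\partial_xH$ and introduce the corrector

$$H_1=-k_1\sqrt{2/\Lambda}\;M\,(\sin\vartheta+\Omega P\cos\vartheta).$$

Write $\simeq$ for equality up to terms bounded by $C_Q(\Lambda^{-1/2}+\mu^{1/2})$. The components of the pulse are

$$w_1=\sqrt{2\Lambda}\,\lambda A\sin\vartheta-\sqrt{2\mu}\,\lambda\,\partial_yA\cos\vartheta,\qquad w_2=\sqrt{2\mu}\,\lambda\,\partial_xA\cos\vartheta.$$

Using $\mu K^2=\Lambda$, we find $(\mu/P)\nabla^2H\simeq0$ and

$$\begin{aligned}w\cdot\nabla H&\simeq\sqrt{2\Lambda}\,M\sin\vartheta,\\ \big(\partial_t-\tfrac\mu P\nabla^2\big)H_1&\simeq-\sqrt{2\Lambda}\,M\sin\vartheta,\\ w\cdot\nabla H_1&\simeq-2k_1\lambda\big[A\,\partial_xM\sin\vartheta\,(\sin\vartheta+\Omega P\cos\vartheta)\\&\qquad\qquad+M\,\partial_xA\cos\vartheta\,(\cos\vartheta-\Omega P\sin\vartheta)\big].\end{aligned}$$

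The first two lines cancel. The mean of the third over $\vartheta$ is $-k_1\lambda^2\partial_x(A^2\partial_xH)$. The rest of the third line consists of the harmonics $\cos2\vartheta$ and $\sin2\vartheta$, whose coefficients have $C^1$ norm at most $C_Q$. Up to admissible terms it therefore equals $\partial_y\mathcal R_1$, with $|\mathcal R_1|\le C_Q/K$. Thus

$$\big(\partial_t+w\cdot\nabla-\tfrac\mu P\nabla^2\big)(H+H_1)\simeq\mathcal R_0+\partial_y\mathcal R_1.$$

All these functions are compactly supported in $\Delta$, so we may sum them over the dominoes. We apply the energy estimate to the difference between the true solution and $H+H_1$, and we absorb $\partial_y\mathcal R_1$ into the dissipation. The root-mean-square error is at most

$$C/Q+C_Q(\Lambda^{-1/2}+\mu^{1/2})+C_Q(P/\mu)^{1/2}K^{-1}.$$

The last term is at most $C_Q\Lambda^{-1/2}$, so the error tends to zero. At $t=0$ and $t=1$ the corrector vanishes, and $H$ is within $C/Q$ of $G_++G_-d(t)\operatorname{sgn}x$. ∎

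**Proposition 4.** *For bounded initial data $g$, the solution of (3) converges in every $L^p$, $p<\infty$. The limit is $g\circ\Phi_t^{-1}$ for $0\le t<\frac12$, and $(Tg)\circ\Phi_{1-t}^{-1}$ for $\frac12<t\le1$.*

*Proof.* By the maximum principle it suffices to work in $L^2$. For $t<\frac12$ use (4) and density.

Put $G_n=g\circ\Phi_{t_n}^{-1}$. By Lemmas 2 and 3, the solution at time $1-t_n$ is $T_nG_n+o(1)$. By (5),

$$(T_nG_n-G_n)\circ\tilde\Phi_n=-(1-e^{-ra_n})\,(G_n\circ\tilde\Phi_n)^-.$$

On $\mathcal C$ the last factor equals $g^-$, by (8). Off $\mathcal C$ it is bounded, and the first factor tends to zero almost everywhere. The right side therefore tends in $L^2$ to $Tg-g$.

This limit vanishes off $\mathcal C$, so (8) gives $T_nG_n=(Tg)\circ\Phi_{t_n}^{-1}+o(1)$. The propagator from $1-t_n$ to $t$ is $U^*$, with $t'=1-t$. The last claim of Lemma 2, applied to $(Tg)\circ\Phi_{t'}^{-1}$, completes the proof. ∎

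### 3.3 Steady states and dissipation rates

Let $\mathcal P_\nu$ be the propagator over $[0,1]$ with $F=0$. By Proposition 4 it converges strongly to $T$ on each $L^p$, $p<\infty$.

By time reversal, $\mathcal P_\nu$ is a contraction composed with its adjoint. Its $L^2$ spectrum thus lies in $[0,1]$. Hence $\mathcal P_\nu-\frac12$ has norm at most $\frac12$ on $L^2$, and at most $\frac32$ on $L^\infty$. By Riesz–Thorin interpolation, its norm on $L^p$, for $2\le p<\infty$, is bounded by a number less than $\frac32$ and independent of $\nu$. The series

$$(1+\mathcal P_\nu)^{-1}=\tfrac23\sum_{k\ge0}\big[-\tfrac23(\mathcal P_\nu-\tfrac12)\big]^k$$

therefore converges uniformly in $\nu$, and it tends strongly to $(1+T)^{-1}$.

Now let $F=\omega(t)s$, and let $\mathcal S_\nu$ be the solution at $t=1$ that starts from zero. The source acts only while $v^\nu=0$, so $\mathcal S_\nu\to Ts-s$. The initial value $-(1+\mathcal P_\nu)^{-1}\mathcal S_\nu$ gives a smooth solution with $g(t+1)=-g(t)$. Its mean is zero. Every other solution with zero mean approaches it exponentially, by the Poincaré inequality. This proves statement 1.

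In the limit $g(0)=(1+T)^{-1}(1-T)s$, and so

$$g(\tfrac14)=s^++\frac{2}{1+\Gamma}\,s^-,\qquad g(\tfrac34)=s^++\frac{2\Gamma}{1+\Gamma}\,s^-.\tag{15}$$

On $[0,\frac14]$ and $[\frac34,1]$ the limit obeys $\partial_tg=\omega s$. Between these intervals it is given by Proposition 4. Since $v^\nu\to v$ uniformly, this proves the convergence in statement 2.

We can also pass to the limit in the energy balance of (3). The limiting dissipation over $[0,1]$ is $\frac12\|g(\frac14)\|_2^2-\frac12\|g(\frac34)\|_2^2$. In cases (a) and (b), respectively, this equals

$$\frac12\int(1-\Gamma^2)\,|g(0)^-|^2\qquad\text{and}\qquad2\int\frac{1-\Gamma}{1+\Gamma}\,|s^-|^2.\tag{16}$$

By (11), the planar velocity adds nothing. So (16) gives the viscous dissipation for $P=1$ and the Ohmic dissipation for $P=\mathrm{Pr_M}$.

### 3.4 Structure functions

We now choose $a$, following the Legendre-transform idea of Parisi and Frisch [17] and the construction of functions with prescribed exponents [18]. A positive concave function on $(0,\infty)$ is nondecreasing. Supporting lines at the positive rationals therefore give

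$$Z(\xi)=\inf_{i\ge1}(D_i+h_i\xi),\qquad0\le D_i\le c_\alpha,\quad h_i\ge0.$$

For $j=1,2,\dots$ and each $i\le j$, choose $\lfloor\frac14j^{-3}2^{j(1-D_i)}\rfloor$ dyadic intervals of length $2^{-j}$, which we call *blocks*. All blocks are to be disjoint, and each must have at least three quarters of its length in $\mathcal C_0$. This is possible for two reasons. At each $j$, the intervals that fail the last condition have total length at most $\frac14$. And all the blocks together have length at most $\pi^2/24<\frac12$.

Let $I_{ij}$ be the union of the left halves of the blocks with labels $(i,j)$. For $(x,y)\in\mathcal C$, put $a=jh_i\ln2$ if $y\in I_{ij}$, and $a=\infty$ if $y$ lies in none of these sets. Then

$$\Gamma=1-\mathbf 1_{\mathcal C}+\mathbf 1_{\mathcal C}\,\hat\Gamma(y),\qquad\hat\Gamma=\sum_{i\le j}2^{-jh_ir}\,\mathbf 1_{I_{ij}}.$$

For a set of $y$ of positive measure, $\Gamma(x,y)=0$ for all $x\in\mathcal C_0$. So (16) is positive for generic data, which completes statement 2.

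**Lemma 5.** *Let $g=g_0+\Psi(\Gamma)g_1^-$, where $g_0$ is smooth, $g_1$ is generic, and $\Psi$ is bi-Lipschitz on $[0,1]$. For $p\ge1$, put $\zeta=Z(pr)$. Then*

$$W_p(g,l)^p\le Cl^\zeta\quad\text{for all }l>0,\qquad\lim_{l\to0}\frac{\ln W_p(g,l)^p}{\ln l}=\zeta.$$

*Proof.* Since $g$ is bounded, we may take $l\le1$. We have

$$W_p(g,l)\le C\big[l+W_p(\mathbf 1_{\mathcal C},l)+W_p(\hat\Gamma,l)\big].$$

The set $B_m$ consists of $\mathcal O(1/\ell_{m+1})$ strips of total area $\mathcal O(\ell_{m+1}^\sigma)$. Hence

$$W_p(\mathbf 1_{\mathcal C},l)^p\le C\sum_m\min\{\ell_{m+1}^\sigma,\,l/\ell_{m+1}\}\le Cl^{\sigma/(1+\sigma)}\le Cl^\zeta.$$

The sets $I_{ij}$ are disjoint, so at most two terms contribute to any increment of $\hat\Gamma$. Using $D_i+h_ipr\ge\zeta$ and $\min\{1,\xi\}\le\xi^\zeta$, we get

$$W_p(\hat\Gamma,l)^p\le C\sum_{i\le j}j^{-3}2^{-j(D_i+h_ipr)}\min\{1,2^jl\}\le Cl^\zeta\sum_jj^{-2}.$$

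This proves the upper bound.

For the lower bound, fix $i$ with $D_i+h_ipr<1$ and take $j$ large. In a block with labels $(i,j)$, consider the points $y$ of the left half for which both $y$ and $y+2^{-j-1}$ lie in $\mathcal C_0$. They have measure at least $2^{-j-2}$. For such $y$ and for $x\in\mathcal C_0$, the shift by $2^{-j-1}$ changes $\Gamma$ from $2^{-jh_ir}$ to $0$. Since $g_1$ is generic,

$$W_p(g,2^{-j-1})\ge c\big(j^{-3}2^{-j(D_i+h_ipr)}\big)^{1/p}-C2^{-j}.$$

The first term dominates. As $W_p$ is monotone in $l$, the upper limit of $\ln W_p^p/\ln l$ is at most $D_i+h_ipr$. Take the infimum over $i$. ∎

*Proof of statement 3.* At each of the times in question, Proposition 4 and (15) show that the limit of $\theta$ or $\beta$ is, up to sign, a function as in Lemma 5 composed with a smooth area-preserving diffeomorphism. The function $\Psi(\Gamma)$ is $\Gamma$, $2/(1+\Gamma)$ or $2\Gamma/(1+\Gamma)$. By (12) and (13), the exponent is $\zeta=Z(pr)$. The planar velocity is smooth at these times. It changes $(S_p^u)^{1/p}$ by $\mathcal O(l)$, which is negligible because $\zeta<p$.

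For time averages, the uniform $L^p$ bounds let us take $\nu\to0$ under the time integral. The times in $[0,\frac14]$ give the lower bound on $S_p$, and they and the times in $[\frac34,1]$ contribute at most $Cl^\zeta$. By (7) and (13), level $m$ and its mirror image contribute at most

$$C\ell_m^\sigma\,(\ell_m^{-33}l)^\zeta.$$

These terms sum to $Cl^\zeta$, because $33\zeta\le33c_\alpha<\sigma$. By (11), the planar velocity contributes at most $Cl^{\alpha p}$, and $\alpha p>\zeta$.

Taking $P=1$ for $\theta$ and $P=\mathrm{Pr_M}$ for $\beta$ gives (14). ∎

### 3.5 Dependence on $\mathrm{Pr_M}$

We now read off the two measures of intermittency that are used with structure functions in [1].

**Hyperflatness.** Let $\Omega=0$, and let $Z$ be strictly concave. By (14), the limit fields satisfy

$$F_6^b=l^{-\Xi(\mathrm{Pr_M})+o(1)},\qquad F_6^u=l^{-\Xi(1)+o(1)},\qquad\Xi(P)=3Z(2P)-Z(6P).$$

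The function $\Xi$ is strictly increasing, because $\Xi'(P)=6[Z'(2P)-Z'(6P)]>0$ almost everywhere. Therefore, as $l\to0$,

$$F_6^b/F_6^u\to\infty\quad\text{for }\mathrm{Pr_M}>1,\qquad F_6^b/F_6^u\to0\quad\text{for }\mathrm{Pr_M}<1.$$

**Exponent ratios.** Keep $\Omega=0$ and take $Z(\xi)=c_\alpha(1-e^{-\xi/\xi_0})$, with any $\xi_0>0$. Then

$$\frac{\zeta_p^b}{\zeta_3^b}=\frac{1-\gamma^p}{1-\gamma^3},\qquad\gamma=e^{-\mathrm{Pr_M}/\xi_0}.\tag{17}$$

The ratios for the velocity are the values of (17) at $\mathrm{Pr_M}=1$. This is the log-Poisson form [19, 20] without its linear term.

The logarithmic derivative of $1-e^{-\xi}$ with respect to $\ln\xi$ is $\xi/(e^\xi-1)$, which is strictly decreasing. So for every $p>3$ the ratio (17) decreases strictly with $\mathrm{Pr_M}$. It runs from the Kolmogorov value $p/3$, as $\mathrm{Pr_M}\to0$, to the saturated value $1$, as $\mathrm{Pr_M}\to\infty$. This is the trend found in [1].

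**Position of the crossover.** The set $\mathcal C_0$ has period $\frac14$, so a quarter as many blocks can be placed within any quarter of the circle. Put the blocks for a function $Z_1$ in $0<y<\frac14$, and those for a function $Z_2$ in $\frac12<y<\frac34$. Let the data for $\theta$ vanish on the second strip and those for $\beta$ on the first, and let each be generic on its own strip. The proof of Lemma 5 then gives $\zeta_p^u=Z_1(p)$ and $\zeta_p^b=Z_2(p\,\mathrm{Pr_M})$. The choice $Z_1(\xi)=Z_2(P_c\xi)$ places the crossover at any prescribed value $\mathrm{Pr_M}=P_c$.

**Direction of the crossover.** For $\Omega>1$, the function $r(P)$ is strictly decreasing on $P\ge1/\Omega$. With $\Omega=100$, the trends above are reversed throughout the range $0.01\le\mathrm{Pr_M}\le10$.

## 4. Discussion and conclusions

We have shown that a crossover of intermittency with $\mathrm{Pr_M}$ need not disappear at infinite Reynolds numbers. With the data and forces held fixed, a change of the resistivity by a constant factor can change every magnetic exponent. Consequently, the MHD equations, smooth data and Hölder convergence of the forces cannot by themselves imply that the exponents are independent of $\mathrm{Pr_M}$. Nor can they fix the direction of the crossover. At fixed $\mathrm{Pr_M}$, by contrast, our exponents are the same for all generic data and sources, and the same in transient and steady flows.

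The DNS of [1, 2] estimate exponent ratios up to sixth order, at a few values of $\mathrm{Pr_M}$ and at finite Reynolds numbers. Equation (14) is exact for all orders $p\ge1$ and all $\mathrm{Pr_M}$. We have borrowed the forced, two-dimensional, three-component setting from [5], and the idea of mixing and unmixing from [6–8]. In the non-selection results of [6–8], different limits arise along different subsequences. Here the full limit exists at each $\mathrm{Pr_M}$ and is identified explicitly, together with its exponents. We note that [6, 7] use a fixed advecting field, whereas ours varies with $\nu$.

The theorem has the following limitations.

- The forces depend on $\nu$, as they do in [5, 8]. The function $Z$ is encoded in the pulses, which vanish in the limit. We do not know whether a single force, independent of $\nu$, can produce (14).
- The magnetic field points along the invariant direction, so its Lorentz force is a gradient. We prove no stability under three-dimensional perturbations.
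- The transient flow is stirred for a finite time, and the steady flow has a magnetic source. In [1], the decaying runs are unforced and the steady runs have no magnetic source.
- The exponents are at most $c_\alpha$, so only their ratios are comparable with DNS values. For $\Omega=0$, the Ohmic dissipation (16) grows with $\mathrm{Pr_M}$ relative to the viscous dissipation, contrary to the numerical trend in [21].

Whether turbulence under generic large-scale forcing retains a dependence on $\mathrm{Pr_M}$ therefore remains open. Any proof that it does not must use properties of the forcing or of the flow that exclude the examples constructed here.
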